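\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hM}{{\widehat M}}
\newcommand{\hP}{{\widehat P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Dil}{\operatorname{Dil}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Proof}{\noindent\textbf{Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
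\numberwithin{equation}{section}

\begin{document}

\title{Improbability of Singularities in $n$-Body Systems\\ with Short-Range Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any number of point charges with unmodified Coulomb attraction, we prove that almost every
orbit on every energy surface exists for all times, provided that the repulsion of like charges is
enhanced within an arbitrarily small distance. The same holds for Newtonian gravitation with an
added three-body repulsion of arbitrarily short range. Although the energy is unbounded below,
there are no non-collision singularities, and every global orbit has asymptotic velocities.
For an open set of inverse-square coupling constants of both signs we also prove asymptotic
completeness. The main step applies to the unmodified Newtonian problem, too: as long as no three
bodies come close, the total binding energy of the pairs is an adiabatic invariant, uniformly in time.
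\end{abstract}

\section{Introduction}

The model to keep in mind consists of $n$ point particles in $\bR^d$ with masses $m_i>0$ and
inverse-square forces,
\begin{equation}\label{eq:model}
m_i\ddot q_i=\sum_{j\neq i}Z_{i,j}\,\frac{q_i-q_j}{\|q_i-q_j\|^3}\qquad(i=1,\ldots,n).
\end{equation}
Gravitation corresponds to $Z_{i,j}=-m_im_j$, and electrostatics to $Z_{i,j}=z_iz_j$.
Once some $Z_{i,j}$ is negative, conservation of energy no longer bounds the velocities,
since a pair can become more tightly bound and pass the energy on to other particles.
A solution may then end in a collision, or its positions may become unbounded in finite time.

{\sc Saari} \cite{Sa1,Sa2} proved that gravitational collisions have measure zero.
{\sc Fleischer} and {\sc Knauf} \cite{FK1} extended this to a large class of potentials of either sign
and to each energy surface; see also \cite{DQ}.
Non-collision singularities do occur \cite{Xia,Ge,Xue}, and whether they have measure zero is
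the first of {\sc Simon}'s problems \cite{Si}. The answer is positive for four bodies \cite{Sa3,Kn}.
{\sc Quaschner} \cite{Qu} recently treated orbits of larger systems whose divergent subsystems have four
bodies each and distinct asymptotic directions. For general $n$ the problem is open.
The results on global existence and scattering for arbitrary $n$ in \cite{Hu,Va,DG,Re}
concern potentials that are bounded below.

Here we prove almost sure global existence for all $n$ and all masses in a class of systems that
keep the attracting singularities of \eqref{eq:model}. We require that, when {\em three}
particles approach each other, a repulsive term dominates. Among three charges two have the
same sign. So for Coulomb systems it is enough to strengthen the repulsion of like charges at
short distance, in the manner of an exclusion principle, and a logarithmic factor suffices.
The class also contains \eqref{eq:model} itself for an open set of constants $Z_{i,j}$ of both signs.
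For these we classify the final motions.

We do not settle Simon's problem for unmodified gravitation or for arbitrary charges.
For those systems we prove a quantitative theorem stating that only close triple encounters can release
much binding energy.

The obstacle is the accumulation of small effects. A single encounter with a distant particle
changes the energy of a tight pair only slightly. But there is no a priori bound on the number of encounters,
and the energy they release could produce further ones at an increasing rate.
For exactly elastic particles, the moment of inertia forces the system to disperse
({\sc Vaserstein} \cite{Va}, {\sc Illner} \cite{Il}), and there are uniform bounds on the number of
collisions \cite{BFK,FKM}. In our setting near-elasticity and dispersal depend on each other.
We prove them together, by induction on the number of particles.

Section \ref{sec:statement} introduces the potentials and states the three theorems.
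Section \ref{sec:pairs} contains the estimates for bounded times, and Section \ref{sec:long}
the induction that extends them to all times (Proposition \ref{prop:key}).
In Section \ref{sec:global} we combine this with the Poincar\'e surface method of \cite{FK1,FK2}
to obtain global existence. Asymptotic completeness is proved in Section \ref{sec:complete}.
Section \ref{sec:addenda} returns to unmodified gravitation.

\medskip\noindent
{\bf General Notation:}
The letters $C$ and $c$ stand for positive constants that can differ from line to line.
We write $x_\pm:=\max(\pm x,0)$ and $\osc_Jf:=\sup_Jf-\inf_Jf$.
We fix a smooth non-increasing function $\zeta$ on $[0,\infty)$ that equals $1$ on $[0,1]$
and $0$ on $[2,\infty)$.

\section{Statement of the Main Results}\label{sec:statement}

Let $N:=\{1,\ldots,n\}$ and $M:=(\bR^d)^n$, with mass matrix $\cM$ and
$\|q\|_\cM^2:=\sum_im_i\|q_i\|^2$. A set $X\subseteq N$ has mass $m_X$ and, if it is not empty,
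barycenter $q_X$. The configuration relative to the total barycenter is
$q^I:=(q_i-q_N)_{i\in N}$.

The letter $S$ always denotes a subset of $N$ with two or three elements, and $\pi$ one with two
elements. We set
\[
\rho_S(q):=\max_{i,j\in S}\|q_i-q_j\|,\qquad \rho_3(q):=\min_{|S|=3}\rho_S(q),
\]
with $\rho_3:=\infty$ if $n\le2$. On $\hP:=T^*\hM$, where
$\hM:=\{q\in M\mid\rho_\pi(q)>0\mbox{ for all }\pi\}$, we consider
\[
H(q,p):=\sum_{i\in N}\frac{\|p_i\|^2}{2m_i}+V(q),\qquad V=\sum_SV_S .
\]
Here $V_S$ depends only on the differences $q_i-q_j$ with $i,j\in S$, and is $C^2$ where $\rho_S>0$.
Rotational invariance is not assumed.

The forward orbit of $x\in\hP$ exists on a maximal interval $[0,T(x))$, and
$\Sing:=\{x\mid T(x)<\infty\}$. We call the orbit {\em global} if $T(x)=\infty$.
By reversibility, all results have counterparts for negative times.
Liouville measure on the regular part of $\Sigma_E:=H^{-1}(E)$ is denoted by $\sigma_E$.

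\begin{Definition}\label{def:pot}
Let $\alpha\in(0,2)$, $A\ge1$ and $Z,B\ge0$. Let $\phi:(0,\infty)\to(0,\infty)$ be such that
$r^\alpha\phi(r)$ is non-increasing and $\phi(r/4)\le A\phi(r)$.
The potential is {\bf regular} if for all $S$
\begin{align}
\|D^jV_S\|&\le A\,\phi(\rho_S)\,\rho_S^{-j}\qquad(j=0,1,2),\label{V1}\\
V_S&\ge-Z\rho_S^{-\alpha}-B,\qquad
\langle q,\nabla V_S\rangle\le-\alpha V_S+B.\label{V2}
\end{align}
It is {\bf excluding} if, in addition, every set of three particles contains some $S$ with
\begin{equation}\label{V3}
V_S\ge\phi(\rho_S)-B .
\end{equation}
Its {\bf repulsive strength} is $\phi_0:=\lim_{r\searrow0}r^\alpha\phi(r)\in(0,\infty]$.
\end{Definition}

Gravitational, Coulomb and Yukawa potentials are regular, with $\alpha=1$ and $\phi(r)=1/r$.
The second inequality in \eqref{V2} is a variant of the virial condition in the definition of
admissible potentials in \cite{FK1}.

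\begin{Example}[Excluding Potentials]\label{ex:pot}\rm
Let $r_0>0$ and $\beta>1$ be arbitrary.
\begin{enumerate}
\item
For charges $z_i\neq0$ and $r=\|q_i-q_j\|$ put
\[
V_{\{i,j\}}:=\frac{z_iz_j}{r}\quad(z_iz_j<0),\qquad
V_{\{i,j\}}:=\frac{z_iz_j}{r}+\frac{\zeta(r/r_0)}{r^{\beta}}\quad(z_iz_j>0).
\]
This pair potential is excluding, with $\alpha=1$, $\phi(r)=r^{-1}+r^{-\beta}/2$ and $\phi_0=\infty$.
For $r_0<1/2$ one may replace $r^{-\beta}$ by $\log(1/r)/r$, using
$\phi(r)=(1+(\log\frac1r)_+)/(2r)$.
\item
Keep the Newtonian pair potentials $-m_im_j/r$. For $|S|=3$ add
\[
V_S:=\zeta(s/r_0)\,s^{-\beta},\qquad s^2:=\textstyle\sum_{\pi\subset S}\rho_\pi^2 .
\]
This potential is excluding, with $\alpha=1$, $\phi(r)=r^{-1}+cr^{-\beta}$ and $\phi_0=\infty$.
Newton's equations are unchanged unless three bodies lie within distance $2r_0$ of each other.
\item
Let $V=\sum_{i<j}Z_{i,j}\|q_i-q_j\|^{-\alpha}$ with $|Z_{i,j}|\le Z_{\max}$, and suppose that any
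three particles include a pair with $Z_{i,j}\ge1$. Then $V$ is excluding, with
$\phi(r)=r^{-\alpha}$, $\phi_0=1$, $B=0$ and $Z=\max_{i<j}(Z_{i,j})_-$.
The constant $A$ depends only on $Z_{\max}$, $\alpha$ and $d$.
This covers two species with repulsion inside each species and attraction between them.
It also covers the exact Coulomb system of $n-1$ unit charges and one charge $-Z$.
\hfill$\Diamond$
\end{enumerate}
\end{Example}

\begin{Theorem}[Global Existence]\label{thm:global}
For all $n$, $d$, $\alpha$, $A$ and all masses there is a $\kappa>0$ such that the following holds
for every excluding potential with $Z<\kappa\phi_0$. In particular it holds whenever $\phi_0=\infty$.
\begin{enumerate}
\item
For $x\in\Sing$ the positions converge as $t\nearrow T(x)$, and no three of the limits coincide.
\item
If $d\ge2$, then $\sigma_E(\Sing\cap\Sigma_E)=0$ for every $E\in\bR$. Thus $\Sing$ has Lebesgue
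measure zero.
\item
On every global orbit the asymptotic velocities $\lim_{t\to\infty}q_i(t)/t\in\bR^d$ exist.
\end{enumerate}
\end{Theorem}

So Examples \ref{ex:pot}.1 and \ref{ex:pot}.2 need no smallness assumption.
In the homogeneous case we can say more.

\begin{Theorem}[Asymptotic Completeness]\label{thm:complete}
Let $V$ be as in Example \ref{ex:pot}.3, with $Z<\kappa$.
\begin{enumerate}
\item
On a global orbit no three particles have the same asymptotic velocity.
\item
Let $\alpha=1$, $d\ge2$ and all $Z_{i,j}\ne0$. Then Lebesgue almost every orbit is global and
splits into single particles and bound pairs with mutually distinct asymptotic velocities.
Each of these pairs has bounded diameter, and its internal energy tends to a negative limit.
\end{enumerate}
\end{Theorem}

Both theorems rest on the near conservation of one quantity.
For $\pi=\{i<j\}$ let $Q_\pi:=q_i-q_j$ and $\mu_\pi:=m_im_j/(m_i+m_j)$, and put
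\[
K_\pi:=\tfrac12\mu_\pi\|\dot Q_\pi\|^2,\qquad h_\pi:=K_\pi+V_\pi .
\]
So $(h_\pi)_-$ is the binding energy of the pair. The {\em available energy} is
\begin{equation}\label{eq:e}
e:=\tfrac12\|\dot q^I\|_\cM^2+V(q)+\sum_\pi(h_\pi)_- .
\end{equation}
Along an orbit it differs from the total binding energy by a constant.

\begin{Theorem}[Adiabatic Invariance]\label{thm:adiabatic}
Let $n\ge3$ and let $V$ be regular with $\phi(r)=r^{-\alpha}$, for instance the potential of
\eqref{eq:model} with arbitrary $Z_{i,j}$. For every $\eta\in(0,1/2]$ there is a $C_\eta$ such that,
on every orbit and for all times $s<t$ in its interval of existence,
\begin{equation}\label{eq:adiabatic}
|e(t)-e(s)|\le\eta\,e(s)_++C_\eta\Big(B+\big(\min_{[s,t]}\rho_3\big)^{-\alpha}\Big).
\end{equation}
The three conclusions of Theorem \ref{thm:global} hold for the set of forward orbits with
$\inf\rho_3>0$.
\end{Theorem}

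The constant $C_\eta$ does not depend on $t-s$, on the number or closeness of two-body encounters,
or on how tightly pairs are already bound.

\section{Close Pairs and Bounded Times}\label{sec:pairs}

We work in units in which $\rho_3\ge1$ and the available energy is bounded.
An external force is included, so that subsystems are of the same type as the whole system.

\begin{Definition}\label{def:dilute}
A {\bf motion} consists of potentials $V_S$, a compact interval $J$, a force $g\in C(J,M)$
and a solution $q\in C^2(J,\hM)$ of
\[
\cM\ddot q=-\nabla V(q)+g .
\]
For $L\ge1$ and $\eps\in(0,1]$ it is called {\bf $(L,\eps)$-dilute} if
\begin{enumerate}
\item[\rm(D1)] $\|D^jV_S\|\le L\rho_S^{-\alpha-j}$ for $j=0,1,2$, wherever $\rho_S\ge1/4$;
\item[\rm(D2)] $V_S\ge-\eps(1+\rho_S^{-\alpha})$ and
$\langle q,\nabla V_S\rangle\le-\alpha V_S+\eps$, wherever $\rho_S>0$;
\item[\rm(D3)] $\rho_3\ge1$ and $e\le L$ along the solution;
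\item[\rm(D4)] $\sup_J\|g\|+\int_J\|g\|\,dt\le\eps$.
\end{enumerate}
\end{Definition}

In this section and the next, constants $C$ depend only on $n$, $d$, $\alpha$, the masses and $L$.

Let $\cB$ be a family of disjoint pairs, and let $\Pi_\cB$ be the $\cM$-orthogonal projection that
moves both particles of each $\pi\in\cB$ to their barycenter.
With $K_\cB:=\frac12\|\Pi_\cB\dot q^I\|_\cM^2$ we have
$\frac12\|\dot q^I\|_\cM^2=K_\cB+\sum_{\pi\in\cB}K_\pi$. Therefore
\begin{equation}\label{eq:identity}
e=K_\cB+\sum_{\pi\in\cB}(h_\pi)_++\sum_{S\notin\cB}V_S+\sum_{\pi\notin\cB}(h_\pi)_- .
\end{equation}
We set $\cB(a):=\{\pi\mid\rho_\pi<a\}$ and call the pairs in $\cB(1/2)$ {\em close}.

\begin{Lemma}[Close Pairs]\label{lem:static}
Assume {\rm(D2)} and consider a phase space point with $\rho_3\ge1$.
The particles of a close pair are at distance greater than $1/2$ from all other particles.
In particular, close pairs are disjoint. For $a\in(0,1/2]$,
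\begin{equation}\label{eq:static}
K_{\cB(a)}+\sum_{\pi\in\cB(a)}(h_\pi)_++\sum_{S\notin\cB(a)}(V_S)_+\le e+C\eps a^{-\alpha},
\end{equation}
and
\begin{equation}\label{eq:positive}
0\le\sum_S(V_S)_+\le e+C\eps .
\end{equation}
\end{Lemma}
\Proof
If $\|q_i-q_j\|<1/2$ and $\|q_i-q_k\|\le1/2$ for a third particle $k$, then $\rho_{\{i,j,k\}}<1$.
This gives the first claim. For $S\notin\cB(a)$ we have $\rho_S\ge a$, hence
$(V_S)_-\le2\eps a^{-\alpha}$. So \eqref{eq:static} follows from \eqref{eq:identity}.
Taking $a=1/2$ and using $h_\pi\ge V_\pi$ yields \eqref{eq:positive}.
\qed

Along a dilute motion, \eqref{eq:static} and (D2) imply
\begin{equation}\label{eq:speeds}
K_{\cB(1/2)}\le C,\qquad\mbox{and}\qquad K_\pi\le C\rho_\pi^{-\alpha}\quad\mbox{if $\pi$ is close}.
\end{equation}
Individual velocities are not bounded. However, a small modification of the path has bounded speed.

\begin{Lemma}[Displacement]\label{lem:disp}
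For an $(L,\eps)$-dilute motion and $a\in(0,1/4]$ set
\[
\tilde q_i:=q_i-\sum_{j\ne i}\frac{m_j}{m_i+m_j}\,\zeta\big(\|q_i-q_j\|/a\big)\,(q_i-q_j).
\]
Then $\|\tilde q_i-q_i\|\le2a$ and $\|\dot{\tilde q}^I\|_\cM^2\le C(e_++\eps a^{-\alpha})$. Consequently
\begin{equation}\label{eq:disp}
\|q^I(t)-q^I(s)\|_\cM\le C\Big(a+|t-s|\big(\sup_Je_++\eps a^{-\alpha}\big)^{1/2}\Big)
\qquad(s,t\in J).
\end{equation}
\end{Lemma}
\Proof
Only the disjoint pairs in $\cB(2a)$ are modified. Each keeps its barycenter, and $Q_\pi$ is
replaced by $(1-\zeta(\|Q_\pi\|/a))Q_\pi$. This map vanishes for $\|Q_\pi\|<a$, and its derivative is
bounded independently of $a$. Thus
\[
\tfrac12\|\dot{\tilde q}^I\|_\cM^2\le K_{\cB(2a)}+C\sum_{\pi\in\cB(2a)\setminus\cB(a)}K_\pi
\le C\,K_{\cB(a)},
\]
and \eqref{eq:static} applies.
\qed

Next we control $e$ and the virial $D:=\langle q^I,\cM\dot q^I\rangle=\frac12\frac d{dt}\|q^I\|_\cM^2$
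over unit times. The first step of the proof localizes the bound on the time integral of kinetic energy
in \cite[Section 5]{FK1}. The second is the integration by parts that is customary for the energy
of a perturbed binary, compare \cite{Kn}.

\begin{Lemma}[Unit Time Intervals]\label{lem:unit}
For an $(L,\eps)$-dilute motion with $\eps$ sufficiently small, and for $[s,t]\subseteq J$ with $t-s\le1$,
\begin{align}
|e(t)-e(s)|&\le\omega(\eps),\label{eq:unit:e}\\
D(t)-D(s)&\ge\int_s^t\big(\alpha e-C\|q^I\|_\cM\|g\|\big)\,d\tau-\omega(\eps),\label{eq:unit:D}
\end{align}
where $\omega(\eps):=C\eps^{(2-\alpha)/16}$.
\end{Lemma}
\Proof
Put $a:=\eps^{1/4}$ and $\theta:=\eps^{1/8}$. If $\rho_\pi\ge a$, then $V_\pi\ge-2a^2>-\theta/2$. So
\begin{equation}\label{eq:bound:tight}
h_\pi\le-\theta/2\quad\Longrightarrow\quad\rho_\pi<a .
\end{equation}
The relative motion of a pair obeys
\[
\mu_\pi\ddot Q_\pi=-\nabla V_\pi(Q_\pi)+f_\pi(q)+\cO(\eps).
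\]
Here the translation invariant function $f_\pi$ is a linear combination of first derivatives of those
$V_S$ with $S\neq\pi$ and $S\cap\pi\ne\emptyset$. If $\pi$ is close, all these $S$ have $\rho_S>1/2$.
By (D1), $f_\pi$ and $Df_\pi$ are then bounded on the segment from $q$ to $\tilde q$.

\smallskip\noindent
{\bf 1.} We claim that on any subinterval of $[s,t]$ on which $h_\pi\ge-1$,
\begin{equation}\label{eq:int:K}
\int K_\pi\,1_{\{\rho_\pi<1/2\}}\,d\tau\le C .
\end{equation}
Let $D_\pi:=\mu_\pi\langle Q_\pi,\dot Q_\pi\rangle$. While $\pi$ is close, \eqref{eq:speeds} and the
equation of motion give
\begin{equation}\label{eq:Dpi}
|D_\pi|\le C\rho_\pi^{1-\alpha/2},\qquad
\dot D_\pi=2K_\pi-\langle Q_\pi,\nabla V_\pi(Q_\pi)\rangle+\cO(\rho_\pi).
\end{equation}
By (D2), $\dot D_\pi\ge(2-\alpha)K_\pi+\alpha h_\pi-C$. For $1/4\le\rho_\pi<1/2$ we have $K_\pi\le C$.
Hence
\[
\frac d{d\tau}\big(\zeta(4\rho_\pi)D_\pi\big)\ge(2-\alpha)K_\pi\,1_{\{\rho_\pi<1/2\}}-C .
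\]
As $\zeta(4\rho_\pi)D_\pi$ is bounded, \eqref{eq:int:K} follows.

\smallskip\noindent
{\bf 2.} Consider a subinterval on which $-1\le h_\pi\le-\theta/2$. There $\rho_\pi<a$, and by
Lemma \ref{lem:disp} the function $f_\pi(\tilde q)$ has bounded time derivative. So
\[
\dot h_\pi=\langle\dot Q_\pi,f_\pi(q)+\cO(\eps)\rangle
=\frac d{d\tau}\langle Q_\pi,f_\pi(\tilde q)\rangle+\cO\big(a(1+\|\dot Q_\pi\|)\big).
\]
By \eqref{eq:int:K}, $h_\pi$ varies by at most $Ca<\theta/2$ on this subinterval.
Thus during $[s,t]$ it cannot traverse either of the ranges $[-2\theta,-\theta]$ and
$[-\theta,-\theta/2]$. With
\[
\cB:=\{\pi\mid h_\pi(s)\le-\theta\}
\]
we conclude that on all of $[s,t]$
\begin{equation}\label{eq:B}
h_\pi\le-\theta/2\mbox{ and }\rho_\pi<a\quad(\pi\in\cB),\qquad h_\pi\ge-2\theta\quad(\pi\notin\cB).
\end{equation}

\smallskip\noindent
{\bf 3.} Let $W:=\sum_{S\notin\cB}V_S$ and $\hat q:=\Pi_\cB q$. By \eqref{eq:identity} and \eqref{eq:B},
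\begin{equation}\label{eq:eB}
e=K_\cB+W(q)+\cO(\theta).
\end{equation}
A term $V_S$ of $W$ is affected by $\Pi_\cB$ only if $S$ meets a pair of $\cB$, and then $\rho_S>1/2$.
So $W(\hat q)-W(q)$ and $\nabla W(\hat q)-\nabla W(q)$ are $\cO(a)$.
The forces inside the pairs of $\cB$ do not contribute to $\dot K_\cB$. Therefore
\[
\frac d{d\tau}\big(K_\cB+W(\hat q)\big)
=\big\langle\dot{\hat q}^I,\nabla W(\hat q)-\nabla W(q)+g\big\rangle=\cO\big(a\sqrt{K_\cB}\big).
\]
Now $K_\cB=K_{\cB(1/2)}+\sum_{\pi\in\cB(1/2)\setminus\cB}K_\pi$ has bounded integral over $[s,t]$, by
\eqref{eq:speeds}, \eqref{eq:int:K} and \eqref{eq:B}. With \eqref{eq:eB} this proves \eqref{eq:unit:e}.

\smallskip\noindent
{\bf 4.} We have $\dot D=\|\dot q^I\|_\cM^2-\langle q,\nabla V\rangle+\langle q^I,g\rangle$.
Subtracting \eqref{eq:Dpi} for $\pi\in\cB$ and using (D2),
\begin{align*}
\frac d{d\tau}\Big(D-\sum_{\pi\in\cB}D_\pi\Big)
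&=2K_\cB-\langle q,\nabla W(q)\rangle+\langle q^I,g\rangle+\cO(a)\\
&\ge\alpha\big(K_\cB+W(q)\big)-C\|q^I\|_\cM\|g\|-Ca .
\end{align*}
Since $|D_\pi|\le Ca^{1-\alpha/2}$ for $\pi\in\cB$, \eqref{eq:unit:D} follows from \eqref{eq:eB}.
\qed

\section{Adiabatic Invariance for All Times}\label{sec:long}

A {\em dilute sequence} is a sequence of $(L,\eps_k)$-dilute motions on intervals $J_k$,
with fixed masses and $L$, and with $\eps_k\to0$. The potentials may depend on $k$.
We omit the index $k$ from $q$, $e$ and $D$. Subsequences, restriction to subintervals,
time translation and time reversal all produce dilute sequences again.

For a partition $\cC$ of $N$, let $\dist_\cC$ be the least distance between particles of different
blocks. We call $\cC$ {\em separating} on $J_k$ if it has at least two blocks and
\[
\min_{J_k}\dist_\cC\to\infty,\qquad\int_{J_k}\dist_\cC^{-1-\alpha}\,dt\to0 .
\]
For a block $X$ we write $q_X^I:=(q_i-q_X)_{i\in X}$. Its available energy $e_X$ is formed with
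the $V_S$, $S\subseteq X$.

\begin{Lemma}[Subsystems]\label{lem:sub}
If $\cC$ is separating, then for large $k$ the motions of each block $X\in\cC$ form a dilute sequence.
The velocities $\dot q_X-\dot q_N$ are bounded, and their total variation on $J_k$ tends to zero.
Moreover,
\begin{equation}\label{eq:split}
e=\sum_{X\in\cC}\Big(\tfrac12m_X\|\dot q_X-\dot q_N\|^2+e_X\Big)+\cO\big(\dist_\cC^{-\alpha}\big).
\end{equation}
\end{Lemma}
\Proof
If $S$ meets more than one block, then $\rho_S\ge\dist_\cC$. So $V_S=\cO(\dist_\cC^{-\alpha})$ and
$\nabla V_S=\cO(\dist_\cC^{-1-\alpha})$. As $(h_\pi)_-\le|V_\pi|$, we get \eqref{eq:split}.
By \eqref{eq:positive}, $e_X\ge-C\eps_k$ for each block, so all terms of \eqref{eq:split} are bounded.
We add the forces from the $S$ just considered to the external force on $X$.
Then (D4) holds for the block with a new null sequence, and it also bounds $\int\|\ddot q_X\|\,dt$.
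\qed

The second statement below says that on large scales the moment of inertia evolves as it does for
free particles. It is needed to carry out the induction.

\begin{Proposition}\label{prop:key}
Every dilute sequence has the following properties.
\begin{enumerate}
\item[\rm(i)] $\osc_{J_k}e\to0$.
\item[\rm(ii)] Suppose that $J_k=\lambda_kI$, with a non-degenerate compact interval $I$ and
$\lambda_k\to\infty$. Suppose also that $e$ converges uniformly to a constant $e^\infty$, and that
\[
y_k(s):=q^I(\lambda_ks)/\lambda_k
\]
converges uniformly on $I$ to $y$. Then $y$ is Lipschitz, and $\|y\|_\cM^2$ is a polynomial with second
derivative $4e^\infty$.
\end{enumerate}
\end{Proposition}
\Proof
For one particle $e$ and $y$ vanish. Let $n\ge2$, and assume (i) and (ii) for fewer particles.
Lemma \ref{lem:sub} then gives:
\begin{enumerate}
\item[$(*)$]
If $\cC$ is separating on subintervals $J_k'\subseteq J_k$, then the oscillations on $J'_k$ of $e$,
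of the $e_X$ and of the $\dot q_X-\dot q_N$ tend to zero. Along a subsequence, $e_X$ and
$\dot q_X-\dot q_N$ converge uniformly on $J_k'$ to constants $e_X^\infty$ and $w_X$.
\end{enumerate}

\noindent
{\bf Proof of (ii).}
By \eqref{eq:positive}, $e^\infty\ge0$. By \eqref{eq:disp} with $a=1/4$, the path $y$ is Lipschitz,
and it is constant if $e^\infty=0$. So let $e^\infty>0$.

The derivative of $\|y_k\|_\cM^2$ at $s$ equals $2D(\lambda_ks)/\lambda_k$. We sum \eqref{eq:unit:D} over
$\cO(\lambda_k)$ intervals and use $\|q^I\|_\cM=\cO(\lambda_k)$ together with (D4).
This shows that between $s_1$ and $s_2>s_1$ the derivative increases by at least
$2\alpha e^\infty(s_2-s_1)-o(1)$, uniformly in $s_1,s_2$.
Hence $\|y\|_\cM^2-\alpha e^\infty s^2$ is convex. In particular $y$ has at most one zero.

Let $y(s_0)\ne0$, and let $\cC$ be the partition in which $i$ and $j$ share a block if and only if
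$y_i(s_0)=y_j(s_0)$. It has at least two blocks, since the barycenter of $y$ is zero.
For a small compact interval $I'$, which is a neighborhood of $s_0$ in $I$, we have
$\dist_\cC\ge c\lambda_k$ on $\lambda_kI'$. So $\cC$ is separating there. By $(*)$, the barycenters $y_X$
are affine on $I'$, with velocities $w_X$. We apply (ii) to the blocks in the decomposition
\[
\|y\|_\cM^2=\sum_{X\in\cC}\big(m_X\|y_X\|^2+\|y_X^I\|_\cM^2\big).
\]
By \eqref{eq:split}, its second derivative on $I'$ is
$\sum_X(2m_X\|w_X\|^2+4e_X^\infty)=4e^\infty$.

This proves (ii) if $y$ has no zero. If $y(s_1)=0$, then $\|y\|_\cM^2$ is such a polynomial on either
side of $s_1$. It is also $\cO((s-s_1)^2)$, and so equals $2e^\infty(s-s_1)^2$ on both sides.

\smallskip\noindent
{\bf Proof of (i).}
Suppose that $\osc_{J_k}e\ge4\eta>0$ along a subsequence. Since $e\ge-C\eps_k$, for large $k$ there
is a subinterval, adjacent to a maximum point of $e$, on which $e\ge\eta$ and the oscillation is $2\eta$.
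We cut it at a minimum point of $\|q^I\|_\cM$ and keep a part with oscillation at least $\eta$.
After translating and possibly reversing time, we have $J_k=[0,T_k]$ and
\begin{equation}\label{eq:contra}
\osc_{J_k}e\ge\eta,\qquad e\ge\eta\quad\mbox{and}\quad\|q^I\|_\cM\ge\|q^I(0)\|_\cM\quad\mbox{on }J_k .
\end{equation}
Set $R_k:=1+\|q^I(0)\|_\cM$. We may assume that $R_k$ is bounded or tends to infinity.

\smallskip\noindent
{\bf 1.} {\em For every fixed $\Lambda$, the oscillation of $e$ on $J_k\cap[0,\Lambda R_k]$ tends to zero.}

If $R_k$ is bounded, this follows from \eqref{eq:unit:e}. Let $R_k\to\infty$.
Every configuration has a partition into two blocks with $\dist_\cC\ge c\|q^I\|_\cM$: project onto a line
through two particles at maximal distance, and cut at the largest gap.
By \eqref{eq:contra} and \eqref{eq:disp}, there are thus $c_1,c_2>0$ such that for large $k$ each
subinterval of $J_k$ of length at most $c_1R_k$ has a partition with $\dist_\cC\ge c_2R_k$ throughout.
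On it $\int\dist_\cC^{-1-\alpha}dt=\cO(R_k^{-\alpha})$.
There are only finitely many partitions, so by $(*)$ the oscillation of $e$ tends to zero along any
sequence of such subintervals. A bounded number of them covers $J_k\cap[0,\Lambda R_k]$.

\smallskip\noindent
{\bf 2.} {\em Passage to a larger scale.}

By a diagonal argument there are $\lambda_k$ with $\lambda_k/R_k\to\infty$ such that the oscillation
of $e$ on $J_k\cap[0,\lambda_k]$ still tends to zero. By \eqref{eq:contra}, $\lambda_k<T_k$ for large $k$.
Along a subsequence, $e\to e^\infty\ge\eta$ uniformly on $[0,\lambda_k]$.
By \eqref{eq:disp} and the Arzel\`a--Ascoli theorem we can also assume that $y_k\to y$ uniformly on
$[0,1]$. Here $y(0)=0$, and so (ii) gives
\begin{equation}\label{eq:cone}
\|y(s)\|_\cM^2=2e^\infty s^2\qquad(0\le s\le1).
\end{equation}

\smallskip\noindent
{\bf 3.} {\em Decomposition into receding clusters.}

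Choose $s_0\in(0,1)$ at which the number of distinct points among the $y_i(s)$, $0<s<1$, is maximal.
Let $\cC$ be the corresponding partition. By \eqref{eq:cone} it has at least two blocks.
By continuity and maximality, the same partition belongs to all $s$ in a compact interval $I'$ around $s_0$.
So $\cC$ is separating on $\lambda_kI'$, and $(*)$ applies.

On $I'$ all $y_X^I$ vanish. Hence (ii), applied to the blocks, yields $e_X^\infty=0$.
Furthermore $y(s)=y(s_0)+(s-s_0)w$ on $I'$, where $w_i:=w_X$ for $i\in X$.
By \eqref{eq:cone}, the squared norm of this affine function is $2e^\infty s^2$ on $I'$, and thus for all
real $s$. Setting $s=0$ shows that $y(s_0)=s_0w$. In particular the $w_X$ are mutually distinct.
At time $t_k:=s_0\lambda_k$ we therefore have
\begin{equation}\label{eq:start}
q^I(t_k)=t_kw+o(t_k),\qquad(\dot q_X-\dot q_N)(t_k)\to w_X,\qquad e_X(t_k)\to0 .
\end{equation}

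\smallskip\noindent
{\bf 4.} {\em The clusters do not meet again.}

Let $2c_3:=\min_{X\ne X'}\|w_X-w_{X'}\|$. Let $T_k'\le T_k$ be maximal such that
$\dist_\cC\ge c_3t$ on $[t_k,T_k']$. Since $\int_{t_k}^\infty t^{-1-\alpha}dt\to0$, the partition is
separating on these intervals, however long they are. By $(*)$ and \eqref{eq:start},
$\dot q_X-\dot q_N\to w_X$ and $e_X\to0$ uniformly on them.
Now \eqref{eq:disp}, applied to each block, gives
\[
\sup_{t\in[t_k,T_k']}\|q^I(t)/t-w\|_\cM\to0 .
\]
So $\dist_\cC>c_3t$ on $[t_k,T'_k]$ for large $k$, which forces $T_k'=T_k$.

By $(*)$ the oscillation of $e$ on $[t_k,T_k]$ tends to zero, and by Step 2 so does the one on $[0,t_k]$.
This contradicts \eqref{eq:contra}.
\qed

Statement (i) can be rephrased without sequences.

\begin{Corollary}\label{cor:key}
For all $L\ge1$ and $\eta>0$ there is an $\eps_0(L,\eta)\in(0,1]$, depending otherwise only on
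$n$, $d$, $\alpha$ and the masses, such that $\osc_Je\le\eta$ for every $(L,\eps)$-dilute motion with
$\eps\le\eps_0(L,\eta)$.
\end{Corollary}

\section{Global Existence}\label{sec:global}

\paragraph{Keeping Triples Apart}\quad\\
Let $V$ be regular. We pass to the unit of length $\ell$ and the unit of energy $u\ge\phi(\ell)$ by the
replacements
\begin{equation}\label{eq:scale}
q(t)\mapsto q(\ell t/\sqrt u)/\ell,\qquad V_S(q)\mapsto V_S(\ell q)/u .
\end{equation}
They divide $e$ by $u$ and $\rho_3$ by $\ell$. For an external force, $\sup\|g\|$ is multiplied by
$\ell/u$ and $\int\|g\|\,dt$ by $u^{-1/2}$. For $\rho\ge1/4$ we have
$\phi(\ell\rho)\le(4\rho)^{-\alpha}\phi(\ell/4)\le A\phi(\ell)\rho^{-\alpha}$.
So the new potentials satisfy (D1) and (D2) with
\begin{equation}\label{eq:Leps}
L=A^2\qquad\mbox{and any}\qquad\eps\ge\max(Z\ell^{-\alpha},B)/u .
\end{equation}

Suppose now that $V$ is excluding and $u=\phi(\ell)$. If $\rho_3=1$ in the new units, then some
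$V_S$ is at least $1-\eps$, by \eqref{V3} and since $\phi$ decreases. By \eqref{eq:positive},
$e\ge1-C\eps$ there. We fix the constant $\kappa$ of Theorems \ref{thm:global} and \ref{thm:complete}
so small that, for the system and for each of its subsystems,
\begin{equation}\label{eq:kappa}
\kappa\le\eps_0(A^2,1/8),\qquad\mbox{Lemma \ref{lem:unit} applies with }\omega(\kappa)\le\alpha/16,
\end{equation}
and, whenever \eqref{eq:Leps} allows $\eps=\kappa$,
\begin{equation}\label{eq:barrier}
\rho_3=1\quad\Longrightarrow\quad e\ge3/4 .
\end{equation}

\begin{Lemma}[No Triple Encounters]\label{lem:trap}
Let $V$ be excluding and $\max(Z\ell^{-\alpha},B)\le\kappa\phi(\ell)$.
In the units $\ell$ and $u=\phi(\ell)$, consider a solution for the system or a subsystem on $[t_0,T)$,
with an external force satisfying $\sup\|g\|+\int\|g\|\,dt\le\kappa$.
If $\rho_3(t_0)>1$ and $e(t_0)\le1/4$, then
\[
\rho_3(t)>1\quad\mbox{and}\quad|e(t)-e(t_0)|\le1/8\qquad(t_0\le t<T).
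\]
\end{Lemma}
\Proof
Suppose that there is a first time $t_1$ with $\rho_3=1$ or $e=1$. The motion on $[t_0,t_1]$ is
$(A^2,\kappa)$-dilute, so $e(t_1)\le3/8$ by Corollary \ref{cor:key}. In view of \eqref{eq:barrier},
this rules out both alternatives. Hence the corollary applies on every interval $[t_0,t]$.
\qed

\paragraph{Orbits without Triple Encounters}\quad\\
Let $\Dil\subseteq\hP$ consist of the points on whose forward orbit $\inf\rho_3>0$ and $\sup e<\infty$.
Such an orbit becomes $(A^2,1)$-dilute on all compact time intervals if we take $\ell\le\inf\rho_3$ and
$u$ large in \eqref{eq:scale}.

\begin{Proposition}\label{prop:dil}
For a regular potential, the three conclusions of Theorem \ref{thm:global} hold for the orbits in $\Dil$.
\end{Proposition}
\Proof

\noindent
{\bf 1.} The barycenter moves uniformly, and $a$ in \eqref{eq:disp} is arbitrary.
So $q$ is uniformly continuous and has a limit if $T(x)<\infty$. At this limit $\rho_3>0$.
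The limit is not in $\hM$, since otherwise the momenta would stay bounded and the solution could
be continued.

\smallskip\noindent
{\bf 2.} As in \cite{FK1,FK2}, we estimate the flux through surfaces surrounding the collision set.
A family $\cB$ of disjoint pairs defines canonical coordinates. These are $Q_\pi$ and
$P_\pi:=\mu_\pi\dot Q_\pi$ for $\pi\in\cB$, the barycenters and total momenta of these pairs,
and the positions and momenta of the other particles.
For $l\in\bN$ let $U_{\cB,l}$ be the set on which
\[
\|P_\pi\|\le l\,\|Q_\pi\|^{-\alpha/2}\qquad(\pi\in\cB)
\]
and all the other coordinates have norm at most $l$.

Let $x\in\Dil\cap\Sing\cap\Sigma_E$. By Part 1 and \eqref{eq:speeds} there are a pair $\pi$ and an
$l\in\bN$ with these properties: $T(x)\le l$; initially $\rho_\pi\ge1/l$; $\rho_\pi\to0$ as $t\nearrow T(x)$;
and the orbit lies in $U:=\bigcup_{\cB\ni\pi}U_{\cB,l}$ whenever $\rho_\pi<1/l$.
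It suffices to show that for fixed $\pi$ and $l$ the Borel set $Y\subseteq\Sigma_E$ defined by these
properties is null.

For $r<1/l$ let $F_r:=|\dot\rho_\pi|\,1_{U\cap\{\rho_\pi<r\}}$. Its time integral along each orbit
starting in $Y$ is at least $r$. By Fubini's theorem and invariance of $\sigma_E$,
\[
r\,\sigma_E(Y)\le l\int_{\Sigma_E}F_r\,d\sigma_E .
\]
On $U_{\cB,l}$ we use polar coordinates for $Q_\pi$, with radial momentum $p_\rho$.
Then $\dot\rho_\pi=\partial H/\partial p_\rho$. Where this does not vanish,
$|\dot\rho_\pi|\,d\sigma_E$ is the product of $d\rho_\pi$ and the symplectic volume of the remaining
$2nd-2$ variables. For given values of these and of $\rho_\pi$, at most two values of $p_\rho$ solve $H=E$.

The angular variables of $\pi$ range over the covectors in $T^*S^{d-1}$ of norm at most
$l\rho_\pi^{1-\alpha/2}$. All further variables range over a set of finite volume, because
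$\|Q\|^{-\alpha d/2}$ is locally integrable on $\bR^d$. Altogether
\[
\sigma_E(Y)\le C_l\,r^{(d-1)(1-\alpha/2)} .
\]
For $d\ge2$ this tends to zero with $r$.

\smallskip\noindent
{\bf 3.} On a global orbit, \eqref{eq:disp} gives $\|q(t)\|=\cO(t)$.
In related settings this bound is known to imply existence of asymptotic velocities \cite{MS,DG,Kn}.
We give a short proof for our potentials, using a maximum over clusters in the manner of
{\sc Graf} \cite{Gr}.

Fix a unit vector $\xi\in\bR^d$ and set $v_i(t):=\langle\xi,q_i(t)\rangle/t$ for $t\ge1$.
For $\gamma\in\bR$ and $\delta>0$ let
\[
G:=\max_{X\subseteq N}G_X,\qquad G_X(t):=t\Big(\sum_{i\in X}m_i\big(v_i(t)-\gamma\big)+\delta m_X^2\Big).
\]
Suppose that $X$ attains the maximum at time $t$, and let $i\in X$ and $j\notin X$.
Comparison with $X\setminus\{i\}$ and $X\cup\{j\}$ gives
\[
v_i-\gamma\ge-2\delta m_X+\delta m_i,\qquad v_j-\gamma\le-2\delta m_X-\delta m_j .
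\]
So $\|q_i-q_j\|\ge\delta(m_i+m_j)t$. Only those $V_S$ for which $S$ meets both $X$ and its complement
contribute to $\ddot G_X$. Hence $\ddot G_X\ge-C_\delta t^{-1-\alpha}$ near that time.

Choose $\psi$ with $\ddot\psi=C_\delta t^{-1-\alpha}$ and $\dot\psi\to0$. Locally $G+\psi$ is a maximum
of convex functions, so it is convex. Therefore the bounded function $G(t)/t$ converges.
It differs from $\sum_im_i(v_i-\gamma)_+$ by at most $\delta m_N^2$. As $\delta$ is arbitrary, this sum
converges for every $\gamma$.

Thus all limit points $\bar v$ of $(v_1,\ldots,v_n)$ define the same function
$\gamma\mapsto\sum_im_i(\bar v_i-\gamma)_+$. The $\bar v_i$ are its corners, so there are only finitely
many limit points. The limit set of a bounded continuous curve is connected, and hence it is a single point.
\qed

\noindent{\bf Proof of Theorem \ref{thm:global}:}
We have $Z<\kappa\phi_0$, and $\phi(\ell)\to\infty$ as $\ell\searrow0$.
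So for given $x\in\hP$ and small $\ell$ the hypotheses of Lemma \ref{lem:trap} hold, with $g=0$.
Thus $\Dil=\hP$, and Proposition \ref{prop:dil} applies.
\qed

One $\ell$ serves for all $x$ in a compact set. For these orbits the binding energies of all pairs
therefore stay below a common bound.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:adiabatic}:}
With $\eps_0:=\eps_0(A^2,\eta/2)$ we use the units
\[
\ell:=\min_{[s,t]}\rho_3,\qquad u:=2e(s)_++(1+Z/\eps_0)\,\ell^{-\alpha}+B/\eps_0 .
\]
By \eqref{eq:Leps}, the rescaled motion is $(A^2,\eps_0)$-dilute as long as its available energy does not
exceed $1$. That energy is at most $1/2$ initially. By Corollary \ref{cor:key} and continuity it never
exceeds $3/4$. In the original units we get $|e(t)-e(s)|\le\eta u/2$, which is \eqref{eq:adiabatic}.
In particular, forward orbits with $\inf\rho_3>0$ belong to $\Dil$.
\qed

\section{Asymptotic Completeness}\label{sec:complete}

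For homogeneous potentials Lemma \ref{lem:trap} holds on large length scales, too.
There it prevents the available energy of a cluster from decaying.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:complete}:}
Consider a global orbit. By Theorem \ref{thm:global} we can partition $N$ into the classes $X\in\cC$ of
particles with equal asymptotic velocity. For large $t$, the force $g$ exerted on $X$ by the
other particles and the size of $X$ satisfy
\begin{equation}\label{eq:late}
\|g(t)\|=\cO(t^{-1-\alpha}),\qquad\|q_X^I(t)\|_\cM=o(t).
\end{equation}
In this proof constants may depend on the orbit.

\smallskip\noindent
{\bf 1.} Suppose that $|X|\ge3$. For a large time $t_0$ let $\ell_0=o(t_0)$ be the least diameter of three
particles of $X$. Since $B=0$, $\phi(r)=r^{-\alpha}$ and $Z<\kappa$, every unit of length is allowed in
\eqref{eq:barrier} and Lemma \ref{lem:trap}. The former gives $e_X(t_0)\ge\frac34\ell_0^{-\alpha}$.
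Define $\ell$ by
\[
u=\ell^{-\alpha}=4e_X(t_0),\qquad\mbox{so that}\quad\ell<\ell_0 .
\]
In these units $X$ starts with $\rho_3>1$ and $e_X=1/4$. On the whole future, by \eqref{eq:late},
\[
\sup\|g\|=\cO\big((\ell/t_0)^{1+\alpha}\big),\qquad\int\|g\|\,dt=\cO\big(\ell^{\alpha/2}t_0^{-\alpha}\big).
\]
Fix $t_0$ so large that the sum of these is at most $\kappa$. By Lemma \ref{lem:trap}, the motion of $X$
is then $(A^2,\kappa)$-dilute for all later times, with $e_X\ge1/8$.

By \eqref{eq:late}, $\|q^I_X\|_\cM\|g\|\to0$. So \eqref{eq:unit:D} and \eqref{eq:kappa} show that the
virial of $X$ increases by at least $\alpha/32$ on every late unit interval.
Hence $\|q_X^I(t)\|_\cM^2\ge ct^2$ for large $t$, contradicting \eqref{eq:late}.

\smallskip\noindent
{\bf 2.} Now let $\alpha=1$, and let $\pi=\{i,j\}$ be a block of $\cC$. We drop the index $\pi$ and
write $r:=\|Q\|$, so that $h=K+Z_{i,j}/r$.

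The energy $h$ is bounded for large $t$. Indeed $e$ is bounded along the orbit, and hence by \eqref{eq:e}
so is $h_-$. By Part 1 all blocks have at most two particles, so that all $e_X$ are non-negative.
Thus \eqref{eq:split} bounds $e_\pi=h_+$.

With a perturbing force $f=\cO(t^{-2})$, the pair satisfies
\begin{equation}\label{eq:pair}
\dot h=\langle\dot Q,f\rangle,\qquad\dot D=K+h+\langle Q,f\rangle,\qquad
|D|\le C\big(r\sqrt{|h|}+\sqrt r\big).
\end{equation}
As $r=o(t)$, we obtain $\int_t^{2t}K\,d\tau=\cO(t)$, and then $\int_t^{2t}|\dot h|\,d\tau=\cO(1/t)$.
So $h=h_\infty+\cO(1/t)$ for some $h_\infty\in\bR$.
If $h_\infty>0$, then eventually $\dot D\ge h_\infty/2$, contrary to $r=o(t)$.
If $h_\infty<0$, then $Z_{i,j}<0$ and $r$ is bounded, as claimed.
It remains to show that the orbits containing a pair with $h_\infty=0$ form a null set.

\smallskip\noindent
{\bf 3.} Let $h_\infty=0$. Then $|\dot r|\le C(t^{-1/2}+r^{-1/2})\le Cr^{-1/2}$, so $r=\cO(t^{2/3})$.
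Now \eqref{eq:pair} gives successively
\[
D=\cO(t^{1/3}),\qquad\int_t^{2t}K\,d\tau=\cO(t^{1/3}),\qquad\int_t^{2t}|\dot h|\,d\tau=\cO(t^{-4/3}).
\]
The torque $Q\wedge f=\cO(t^{-4/3})$ is integrable. So for some integer $l\ge2$ and all $t\ge l$,
\begin{equation}\label{eq:parabolic}
r\le l\,t^{2/3},\qquad|h|\le l\,t^{-4/3}=:\delta,\qquad\|Q\wedge P\|\le l .
\end{equation}
We estimate the volume of the set of $(Q,P)$ with these properties, in polar coordinates.
The angular variables range over a set of finite volume. For fixed values of them,
$h=p_r^2/(2\mu)+U(r)$ with $U(r):=\|Q\wedge P\|^2/(2\mu r^2)+Z_{i,j}/r$.
The allowed $p_r$ have measure at most $C\min\big(\sqrt\delta,\,\delta/\sqrt{|U(r)|}\big)$.
Beyond a radius depending only on $l$ we have $|U(r)|\ge|Z_{i,j}|/(2r)$.
Integration over $r\le l\,t^{2/3}$ thus bounds the volume by
\[
C_l\big(\sqrt\delta+\delta\,t\big)=\cO(t^{-1/3}).
\]
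After enlarging $l$, each pair with $h_\infty<0$ lies for $t\ge l$ in $\{h\le-1/l\}$, a set of
finite volume. Since $\ddot q_X=\cO(t^{-2})$, we may also assume that
\[
\|\dot q_X\|\le l,\qquad\|q_X-t\dot q_X\|\le l\log t\qquad(X\in\cC,\ t\ge l).
\]
Fix $\cC$, a non-empty family of pairs with $h_\infty=0$, and $l$. The time $t$ map sends the corresponding
initial conditions into a set of volume $\cO\big(t^{-1/3}(\log t)^{nd}\big)$.
It is injective and preserves volume, so letting $t\to\infty$ shows that they form a null set.
There are countably many such choices. Finally, almost every orbit is global by
Theorem \ref{thm:global}.
\qed

\section{Addenda}\label{sec:addenda}

\paragraph{Unmodified Gravitation}\quad\\
In the known non-collision singularities the energy comes from close encounters of three bodies,
see \cite{SX}. Theorem \ref{thm:adiabatic} says how close these have to be, on any orbit and for any $n$.

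\begin{Corollary}
For every solution of \eqref{eq:model} with $n\ge3$ there is a constant $C$ such that
\[
\|q^I(t)\|_\cM\le C(1+t)\Big(1+\big(\min_{[0,t]}\rho_3\big)^{-1/2}\Big)\qquad(0\le t<T(x)).
\]
\end{Corollary}
\Proof
Let $\ell:=\min(1,\min_{[0,t]}\rho_3)$. By \eqref{eq:adiabatic}, $e\le C/\ell$ on $[0,t]$.
So for a large $C$, independent of $t$, the motion is $(A^2,1)$-dilute in the units $\ell$ and $u=C/\ell$.
Then \eqref{eq:disp} with $a=1/4$ gives $\|q^I(t)-q^I(0)\|_\cM\le C(\ell+t\ell^{-1/2})$.
\qed

Thus a system that reaches a large size $R$ in bounded time has first brought three of its bodies
within distance $\cO(R^{-2})$ of each other.

\paragraph{What Remains Open}\quad\\
By Theorem \ref{thm:adiabatic}, Simon's problem for \eqref{eq:model} with $d\ge2$ is equivalent to the
statement that almost every orbit has $\inf\rho_3>0$ on each bounded part of its interval of existence.
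Our argument proves this statement only when repulsion dominates.
The constant $\kappa$ comes from a compactness argument, and we have no estimate of its dependence on $n$.
Systems with fixed centers are not covered, since Section \ref{sec:long} uses translation invariance.

\end{document}
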